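\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\gsh}{g_{\mathrm{sh}}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\SL}{SL}

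\title{Surfaces of minimal genus in knot traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\neq0$ and let $K$ be a knot whose $|n|$-fold cyclic branched cover is a homology sphere. We compute the least genus of a locally flat surface generating the second homology of the $n$-trace of $K$, with no restriction on the fundamental group of the complement. It is the larger of the Arf invariant and half the largest absolute value of a Tristram-Levine signature at an $n$th root of unity. We also characterise, for all knots, when there is a generating sphere whose complement has abelian fundamental group. This corrects a theorem of Feller, Miller, Nagel, Orson, Powell and Ray. Whenever $12$ divides $n$, there are knots satisfying their conditions for which generating spheres exist, but all have nonabelian group.
\end{abstract}

\maketitle

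\section{Introduction}

\begin{question}
Let $X_n(K)$ be the result of attaching an $n$-framed $2$-handle to $D^4$ along a knot $K$. What is the least genus of a locally flat surface that generates $H_2(X_n(K))$?
\end{question}

This number is the topological \emph{$n$-shake genus} $\gsh^n(K)$, and $K$ is \emph{$n$-shake slice} if it is zero. Two lower bounds are classical. Robertello~\cite{Rob} gives $\gsh^n(K)\geq\Arf(K)\in\{0,1\}$. Tristram's method~\cite{Tri} gives $2\gsh^n(K)\geq|\sigma_K(\xi)|$ when $\xi^n=1$ and $\xi$ has prime power order; see Shen~\cite{She} for this formulation.

The closest earlier work is that of Feller, Miller, Nagel, Orson, Powell and Ray~\cite{FMN}. They proved that $\gsh^{1}(K)=\Arf(K)$. For general $n$ they studied spheres whose complement has abelian fundamental group. For $n\neq0$, such a sphere forces the cyclic branched cover $\Sigma_{|n|}(K)$ to be a homology sphere. Surfaces with abelian group had been studied in closed simply connected $4$-manifolds by Lee-Wilczy\'nski~\cite{LW90,LW97} and Hambleton-Kreck~\cite{HK}. More recently, Conway-Orson-Pencovitch~\cite{COP} and Pencovitch~\cite{Pen} treated such surfaces bounded by a knot in a punctured closed $4$-manifold, again when the relevant branched cover is a homology sphere.

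Our main result answers the Question for this class of knots. It covers every genus and places no condition on the complement.

\begin{theorem}\label{thm:main}
Let $n\neq0$ and $g\geq0$, and let $K$ be a knot with $H_1(\Sigma_{|n|}(K))=0$. A generator of $H_2(X_n(K))$ is represented by a locally flat surface of genus $g$ if and only if:
\begin{enumerate}[(i)]
\item $g\geq\Arf(K)$; and
\item $2g\geq|\sigma_K(\xi)|$ whenever $\xi^n=1$.
\end{enumerate}
That is,
\[
\gsh^n(K)=\max\Big\{\Arf(K),\ \tfrac12\max_{\xi^n=1}|\sigma_K(\xi)|\Big\}.
\]
If $g>0$, the surface can be chosen so that its complement has fundamental group $\Z/n$. If $g=0$, it can be chosen with group $(\Z/\ell_1*\dots*\Z/\ell_k)\rtimes\Z/n$, for some $k\geq0$ and primes $\ell_j$.
\end{theorem}

The formula fails in general if $H_1(\Sigma_{|n|}(K))\neq0$ (Example~\ref{ex:83}). For such knots we prove a lower bound (Proposition~\ref{prop:bound}), but we do not determine the shake genus.

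\subsection{Spheres with abelian group}

As in~\cite{FMN}, call $K$ \emph{$\Z/n$-shake slice} if some generating sphere has a complement with abelian fundamental group, which is then $\Z/n$. The nonabelian groups in Theorem~\ref{thm:main} cannot be avoided, because of the following result. A bar denotes the involution $t\mapsto t^{-1}$.

\begin{theorem}\label{thm:abelian}
Let $n\neq0$. A knot $K$ is $\Z/n$-shake slice if and only if:
\begin{enumerate}[(i)]
\item $\Delta_K(t)=v\bar v$ in $\Z[t^{\pm1}]/(t^n-1)$, for some unit $v$ of this ring;
\item $\Arf(K)=0$; and
\item $\sigma_K(\xi)=0$ whenever $\xi^n=1$.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{FMN} is this statement with (i) replaced by $H_1(\Sigma_{|n|}(K))=0$, which says only that $\Delta_K(t)$ is a unit. In that form it is false for every nonzero multiple $n$ of $12$; see Corollary~\ref{cor:12}.

The discrepancy comes from \cite[Lemma~4.5]{FMN}, which asserts that the standard map $S^3_n(K)\to L(n,1)$ has trivial Whitehead torsion. That torsion is the class of $\Delta_K(t)$. The proof infers that $\Delta_K(t)=\pm1$ in $\Z[\Z/n]$ from the fact that multiplication by it has determinant $\pm1$ over $\Z$. The trefoil with $n=5$ shows that this does not follow. We use nothing from~\cite{FMN} that depends on that lemma. The two main families of examples in that paper, the $(n,1)$-cables and certain knots with the Seifert form of some $J\#{-J}$, do satisfy (i). By Theorem~\ref{thm:main}, the original three conditions always imply that $K$ is $n$-shake slice.

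\subsection{Proof outline}

We keep the strategy of~\cite{FMN}, which is to build a homology cobordism and then recognise the trace using Boyer's theorem. There are three further steps.

\begin{enumerate}
\item To bound signatures at roots of unity of arbitrary order, we count reducible $U(2)$ representations (Section~\ref{sec:obs}). For smooth manifolds this idea is due to Fintushel-Stern, Mati\'c and Ruberman~\cite{FS,Mat,Rub}. We replace the anti-self-duality equation by a finite dimensional one. The device of keeping half of an obstruction space, because the obstructions are isotropic, comes from Borisov-Joyce~\cite{BJ} and Oh-Thomas~\cite{OT}.
\item In genus zero, the surgery obstruction is the hyperbolic form on a projective module (Section~\ref{sec:L}). We express this module in terms of prime ideals, and remove each prime by surgery over a finite metacyclic group (Section~\ref{sec:enlarge}). To keep these surgeries apart we use the group $\Z/n\times\Z$, in the spirit of projective surgery theory~\cite{PR}. Freedman's theorem is applied only to finite groups and to $\Z/n\times\Z$.
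\item In positive genus, we find a knot $J$ that bounds a genus $g$ surface in $D^4$ and has the same invariants as $K$. We then embed $X_n(J)$ in $X_n(K)$ (Section~\ref{sec:proof}).
\end{enumerate}

\subsection*{Conventions}

Mirroring $K$ changes the sign of $n$, so we assume $n>0$. Manifolds are oriented and topological unless called smooth. Surfaces are connected and locally flat. We write $C=\langle t\mid t^n\rangle$, $R=\Z[C]$ and $L=S^3_n(U)=L(n,1)$, where $U$ is the unknot. The letter $\xi$ denotes an $n$th root of unity. A subscript $p$ or $\ell$ on a ring or lattice denotes completion at that prime.

We normalise $\Delta_K$ to be symmetric with $\Delta_K(1)=1$. It is a unit of $R$ if and only if $H_1(\Sigma_n(K))=0$. Recall that $\Delta_K(-1)\equiv1+4\Arf(K)\pmod 8$. So if $n$ is even and $\Delta_K$ is a unit, then $\Delta_K(-1)=1$ and $\Arf(K)=0$. Recall also that
\begin{equation}\label{eq:sign}
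\sign\Delta_K(\xi)=(-1)^{\sigma_K(\xi)/2}\qquad\text{if }\Delta_K(\xi)\neq0.
\end{equation}
We write $H(P)$ for the hyperbolic hermitian form on $P\oplus P^*$. A hermitian form $\lambda$ is \emph{even} if every $\lambda(x,x)$ has the form $c+\bar c$. Since $R$ has dimension one, a finitely generated projective $R$-module is determined by its rank and its determinant in the finite group $\Pic(R)$.

\section{Corollaries to Theorems~\ref{thm:main} and~\ref{thm:abelian}}

\begin{corollary}\label{cor:12}
Suppose that $12$ divides $n$. There is a knot $K$ with $H_1(\Sigma_n(K))=0$, $\Arf(K)=0$, and $\sigma_K(\xi)=0$ for all $\xi$, that is $n$-shake slice but not $\Z/n$-shake slice.
\end{corollary}

\begin{proof}
Put
\[
u(t)=3+2(t+t^{-1})+(t^2+t^{-2})-(t^4+t^{-4})-2(t^5+t^{-5})-(t^6+t^{-6}).
\]
This polynomial takes the values $7\pm4\sqrt3$ at the primitive twelfth roots of unity, and the value $1$ at the other twelfth roots. By~\cite{Kon}, there is a knot $K$ of unknotting number one with $\Delta_K(t)=u(t^{n/12})$. The numbers $\Delta_K(\xi)$ are positive and have product $1$. So $\Delta_K$ is a unit of $R$, and $\Arf(K)=0$. Since $|\sigma_K(\xi)|\leq2$, equation~\eqref{eq:sign} gives $\sigma_K(\xi)=0$. By Theorem~\ref{thm:main}, $K$ is $n$-shake slice.

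Suppose that $\Delta_K=v\bar v$ in $R$, with $v=\sum_{i=0}^{n-1}v_it^i$. The coefficient of $1$ gives $\sum v_i^2=3$, so $\sum|v_i|=3$. The absolute values of the coefficients of $v\bar v$ therefore sum to at most $9$. For $\Delta_K$ they sum to $17$. So condition (i) of Theorem~\ref{thm:abelian} fails.
\end{proof}

\begin{corollary}
If $\Sigma_n(K)$ and $\Sigma_n(J)$ are homology spheres, then $\gsh^n(K)=\gsh^{-n}(K)$ and $\gsh^n(K\#J)\leq\gsh^n(K)+\gsh^n(J)$. For an arbitrary knot $K$, the $(n,1)$-cable of $K$ has $n$-shake genus $1$ if $n$ is odd and $\Arf(K)=1$, and $0$ otherwise.
\end{corollary}

\begin{proof}
The first sentence follows from the formula in Theorem~\ref{thm:main}. The cable has Alexander polynomial $\Delta_K(t^n)$, which is $1$ in $R$, and signatures $\sigma_K(\xi^n)=0$. Its Arf invariant is $n\Arf(K)$ modulo $2$.
\end{proof}

The genus zero cases of the last statement are \cite[Corollary~2.1]{FMN}.

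\begin{example}\label{ex:83}
The knot $8_3$ has signature $0$, Arf invariant $0$ and determinant $17$. If it were $2$-shake slice, the double cover of the exterior of the sphere would be a rational homology cobordism from $S^3$ to a manifold with first homology of order $17$; see \cite[Section~3]{FMN}. This is impossible, since $17$ is not a square. So the hypothesis of Theorem~\ref{thm:main} cannot be omitted.
\end{example}

\section{Obstructions to embedding surfaces}\label{sec:obs}

\subsection{Signatures at roots of unity of arbitrary order}

For a character $\psi$, write $\C_\psi$ for the associated local system and $\sigma_\psi$ for the twisted signature.

\begin{proposition}\label{prop:flat}
Let $W$ be a compact connected $4$-manifold with $b^+(W)=0$ and two boundary components $Y$ and $M$. Suppose that $H_1(W)$ is generated by a central element $\mu\in\pi_1(Y)$ that has finite order in $H_1(Y)$. Suppose that $M$ is a rational homology sphere, and let $\psi\colon H_1(W)\to U(1)$ satisfy $H_*(M;\C_\psi)=0$. Then $\sigma_\psi(W)\geq-\chi(W)$.
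\end{proposition}

We first set up notation. Note that $\psi(\mu)\neq1$. The manifold $W$ is homotopy equivalent to a finite $3$-complex with one vertex~\cite{FNOP}. We may assume that its $2$-skeleton gives a presentation $\langle x_1,\dots,x_r\mid w_1,\dots,w_m\rangle$ with $x_1=\mu$. Let $\g=\mathfrak{su}(2)$ and $\theta=1\oplus\psi$. Consider the closed manifold
\[
\mathcal Y=\{y\in U(2)^r\mid \det y_i=\psi(x_i)\text{ for all $i$, and $y_1$ is diagonal}\},
\]
whose points we regard as representations of the free group. Define
\[
F\colon\mathcal Y\to\g^m,\qquad F(y)_j=\tfrac12\big(y(w_j)-y(w_j)^{-1}\big).
\]
This map is equivariant for the involution $\iota$ given by conjugation by $\diag(1,-1)$. Let $Z\subset\mathcal Y$ be the compact set of representations $\rho$ of $\pi_1(W)$ such that $\rho(\mu)=\theta(\mu)$ and $\rho|_M$ is conjugate to $\theta|_M$. The only fixed point of $\iota$ in $Z$ is $\theta$, because $\mu$ generates $H_1(W)$.

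Every zero $\rho$ of $F$ close enough to $Z$ lies in $Z$. Indeed, $\rho$ is a representation of $\pi_1(W)$ and $\rho(\mu)$ has distinct eigenvalues. As $\mu$ is central, $\rho|_Y$ is diagonal. So the order of $\rho(\mu)$ divides that of $\mu$ in $H_1(Y)$, which forces $\rho(\mu)=\theta(\mu)$. On $M$ we apply Weil's local rigidity theorem, using $\g_\theta\cong\R\oplus\C_\psi$ and $H^1(M;\g_\theta)=0$.

For $\rho\in Z$ we have
\begin{equation}\label{eq:bdry}
H^*(\partial W;\g_\rho)\cong H^*(\partial W;\R).
\end{equation}
On $M$ this is the hypothesis. On $Y$, a character that is nontrivial on the central element $\mu$ has $H^0=H^1=0$, and so is acyclic by duality.

Let $C^i$ be the cellular cochains of the $3$-complex with coefficients in $\g_\rho$. These vector spaces do not depend on $\rho$, and $C^2=\g^m$. The coboundary $\delta$ depends continuously on $\rho$, and we write $B^i_\rho\subset C^i$ for its image. Let $\widehat H_\rho$ be the image of $H^2(W,\partial W;\g_\rho)$ in $H^2(W;\g_\rho)$, with its nonsingular intersection form. Let $\mathcal A_\rho\subset C^2$ be the space of cocycles whose classes lie in $\widehat H_\rho$.

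\begin{lemma}\label{lem:isotropic}
Suppose that $y^{(i)}\to\rho\in Z$, that $F(y^{(i)})\neq0$, and that $F(y^{(i)})/|F(y^{(i)})|\to v$. Then $v\in\mathcal A_\rho$ and $[v]\cdot[v]=0$.
\end{lemma}

\begin{proof}
Apply the curve selection lemma to the semialgebraic graph of $F/|F|$. We obtain an analytic arc $y(s)$ with $y(0)=\rho$ and $F(y(s))=cs^kv+O(s^{k+1})$, where $c>0$ and $k\geq1$. Modulo $s^k$, the arc is a representation of $\pi_1(W)$. It acts by conjugation on $\g_A=\g\otimes A$, where $A=\R[s]/(s^k)$.

For $w$ in the normal closure $\mathcal N$ of the relators, write $y(s)(w)\equiv1+s^ko(w)\pmod{s^{2k}}$. Then $o\colon\mathcal N^{\mathrm{ab}}\to\g_A$ is an equivariant homomorphism. The group $\mathcal N^{\mathrm{ab}}$ consists of the cellular $1$-cycles of the universal cover. So the cochain $o=(o(w_j))_j$ factors through the boundary map, and is a cocycle. It reduces to $cv$ modulo $s$.

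The class $[o]$ is the obstruction to lifting our representation from $s^k$ to $s^{2k}$ with the same determinant. It vanishes on $M$, because $\g_A|_M$ is filtered by copies of $\g_\theta$ and so $H^2(M;\g_A)=0$. On $Y$ the representation commutes with the image of $\mu$. It therefore equals $\rho\cdot\diag(e^{i\phi},e^{-i\phi})$ for a homomorphism $\phi\colon\pi_1(Y)\to sA$. This lifts, so $[o]$ vanishes on $Y$ too. Thus $[o]$ comes from $H^2(W,\partial W;\g_A)$, and $v\in\mathcal A_\rho$.

The map $w\mapsto\dot y(w)\,y(w)^{-1}$, taken modulo $s^k$, is a crossed homomorphism from the free group to $\g_A$. Its value on $w_j$ is $ks^{k-1}o(w_j)$. Hence $s^{k-1}o$ is a coboundary. The intersection form on the image of $H^2(W,\partial W;\g_A)$ is $A$-bilinear, so $s^{k-1}\,[o]\cdot[o]=0$ in $A$. The constant term $c^2[v]\cdot[v]$ of $[o]\cdot[o]$ therefore vanishes.
\end{proof}

The dimension of $\widehat H_\rho$ can jump. The next lemma provides a substitute for a bundle of maximal negative subspaces.

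\begin{lemma}\label{lem:bundle}
There are a vector space $D$ with an action of $\iota$ and a continuous equivariant family of subspaces $N_\rho\subset C^2\oplus D$, for $\rho\in Z$, with the following properties.
\begin{enumerate}[(a)]
\item If $(v,w)\in N_\rho$, $v\in\mathcal A_\rho$ and $[v]\cdot[v]=0$, then $(v,w)=0$.
\item In each eigenspace of $\iota$, the codimension of $N_\theta\oplus(B^2_\theta\oplus D)$ is the positive index of the corresponding eigenspace of $\widehat H_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $\partial W$, write $C^i_\partial$ for its cochains with coefficients in $\g_\rho$, and let $i^*$ be induced by a cellular approximation to the inclusion. By~\eqref{eq:bdry}, the map $\delta\colon C^1_\partial\to C^2_\partial$ has constant rank on $Z$. So its Moore-Penrose inverse $h_\rho$ is continuous in $\rho$. Put $D=C^3\oplus C^2_\partial$ and
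\[
d_\rho\colon C^2\to D,\qquad d_\rho v=(\delta v,\ i^*v-\delta h_\rho i^*v).
\]
Then $\ker d_\rho=\mathcal A_\rho$. For $v\in\mathcal A_\rho$, the pair $(v,h_\rho i^*v)$ is a cocycle of the mapping cone of $i^*$ that lifts $v$. Fix a chain level Poincar\'e duality map over $\Z[\pi_1(W)]$. Use it to pair $(v,h_\rho i^*v)$ with $v'$, for all $v,v'\in C^2$, and symmetrise. This gives a continuous equivariant family of symmetric forms $q_\rho$ on $C^2$ that restrict to the intersection form on $\mathcal A_\rho$. Using the standard inner products, define a form on $C^2\oplus D$ by
\[
\beta_\rho\big((v,w),(v',w')\big)=q_\rho(v,v')+\langle d_\rho v,w'\rangle+\langle d_\rho v',w\rangle.
\]
It is the orthogonal sum of $q_\rho|_{\mathcal A_\rho}$, a hyperbolic form of dimension $2\rank d_\rho$, and a zero form of dimension $\dim D-\rank d_\rho$. Also
\[
\rank d_\rho=\dim C^2-\dim B^2_\rho-\dim\widehat H_\rho.
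\]
So, up to a constant, the nullity of $\beta_\rho$ is $2\dim B_\rho^2+\dim\widehat H_\rho$. Write $h^i=\dim H^i(W;\g_\rho)$. Then $\dim B^2_\rho=\dim C^1-\dim C^0+h^0-h^1$. The exact sequence of the pair, duality and~\eqref{eq:bdry} give
\[
2(h^0-h^1)+\dim\widehat H_\rho=3\chi(W)+b_0(\partial W)-b_1(\partial W).
\]
Thus the nullity of $\beta_\rho$ is constant, and the sum $N_\rho$ of its negative eigenspaces is continuous in $\rho$. A vector as in (a) is isotropic for $\beta_\rho$, which proves (a). The dimension of $N_\theta$ is $\rank d_\theta$ plus the negative index of $\widehat H_\theta$. The same count applies in each eigenspace of $\iota$, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Consider the triples $(\rho,v,w)$ in which $\rho\in Z$, the vector $(v,w)\in C^2\oplus D$ has length one, and $v$ is either zero or a positive multiple of a limit as in Lemma~\ref{lem:isotropic}. They form a compact set, which misses $N$ by the two lemmas. Approximate $N$ by a smooth equivariant family over an invariant neighbourhood $\mathcal U$ of $Z$ in $\mathcal Y$, without changing $N_\theta$, so that it still misses this set. Define an equivariant section of the bundle $(C^2\oplus D)/N$ over $\mathcal U\times D$ by
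\[
\Phi(y,w)=(F(y),w)\bmod N_y.
\]
If $\mathcal U$ is small enough, then $\Phi^{-1}(0)=Z\times\{0\}$. Otherwise there would be nonzero vectors $(F(y),w)\in N_y$ with $y$ tending to $Z$, and we could normalise them and pass to a limit.

Since $\psi(\mu)\neq1$, the tangent space $T_\theta\mathcal Y$ is a complement to $B^1_\theta$ in $C^1$. The derivative of $F$ at $\theta$ is $\delta$. So the derivative of $\Phi$ at $(\theta,0)$ has kernel $H^1(W;\g_\theta)$, and its cokernel is described by Lemma~\ref{lem:bundle}(b). On the $(+1)$-eigenspaces it is an isomorphism, since $b_1(W)=b^+(W)=0$. On the $(-1)$-eigenspaces its real index is
\[
e=2b_1(W;\C_\psi)-2b^+(W;\C_\psi)=-\chi(W)-\sigma_\psi(W).
\]
Here we used that $\partial W$ is $\C_\psi$-acyclic, so that the twisted form is nonsingular and $b_3(W;\C_\psi)=b_1(W;\C_\psi)$.

Suppose that $e>0$. In equivariant coordinates near $(\theta,0)$, add to $\Phi$ an invariant bump function times a small linear map between the $(-1)$-eigenspaces, chosen to make the derivative onto. This does not change $\Phi$ on the fixed set. So $(\theta,0)$ is still the only fixed zero, and it is now regular. The nonregular zeros form a compact set on which $\iota$ acts freely. A further equivariant perturbation, with compact support away from the fixed set, makes $\Phi$ transverse to zero.

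The component of the zero set through $(\theta,0)$ is now a closed $e$-manifold with a smooth involution that has exactly one fixed point. Remove a ball about that point and take the quotient. We obtain a null-bordism of $\mathbb{RP}^{e-1}$ over which the double cover $S^{e-1}\to\mathbb{RP}^{e-1}$ extends. This is impossible, since the $(e-1)$st power of the mod $2$ class of that cover is nonzero. Hence $e\leq0$.
\end{proof}

For $\xi\neq1$, let $\eta_K(\xi)=\dim H_1(S^3_n(K);\C_\psi)$, where $\psi$ sends the meridian to $\xi$. This is the Tristram-Levine nullity, and it vanishes if $\Delta_K(\xi)\neq0$.

\begin{proposition}\label{prop:bound}
For every knot $K$ and every $n$th root of unity $\xi\neq1$,
\[
|\sigma_K(\xi)|\leq2\gsh^n(K)+\eta_K(\xi).
\]
\end{proposition}

\begin{proof}
Let $W$ be the exterior of a generating surface of genus $g$. Its boundary consists of $M=S^3_n(K)$ and a circle bundle $Y$ of Euler number $\pm n$. The fibre $\mu$ of $Y$ is central and has order $n$ in $H_1(Y)$. It generates $H_1(W)\cong\Z/n$, and is homologous to the meridian of $K$. We have $\chi(W)=2g$. The ordinary intersection form of $W$ is zero, because $H_2(W)\to H_2(X_n(K))$ is zero.

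Let $\psi(\mu)=\xi$. Then $\sigma_\psi(W)$ is an eigenspace signature of the cover of $X_n(K)$ branched over the surface. By the $G$-signature theorem, which holds here by \cite[Chapter~14B]{Wal}, it does not depend on the generating surface. By \cite[Lemma~3.1]{CG} it equals $\pm\sigma_K(\xi)$.

Put $\eta=\eta_K(\xi)$. The space $H_1(M;\C_\psi)$ is a summand of the homology of the $n$-fold cover, so it has a basis represented by $\eta$ null-homologous knots in $M$. After crossing changes, their linking numbers vanish. Let $T$ be the trace of $(-1)$-surgery on them, a cobordism from $M$ to a rational homology sphere $M'$.

With coefficients in $\C_\psi$, the map $H_2(T,M)\to H_1(M)$ is an isomorphism. So $H_1(T)=0$ and $H_2(M)\to H_2(T)$ is onto, whence $\sigma_\psi(T)=0$. The composite $H_2(M)\to H_2(T,M')$ is Poincar\'e dual to the isomorphism $H^1(M)\to H^2(T,M)$. Hence $H_1(M';\C_\psi)=0$, and $M'$ is acyclic by duality.

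Proposition~\ref{prop:flat} now applies to $W\cup T$, and gives $\sigma_\psi(W)\geq-2g-\eta$. The same argument for $-W$ gives the opposite bound.
\end{proof}

\subsection{Reidemeister torsion}

The next result is a version of the Fox-Milnor condition.

\begin{proposition}\label{prop:norm}
If $K$ is $\Z/n$-shake slice, then $\Delta_K=v\bar v$ for a unit $v$ of $R$.
\end{proposition}

\begin{proof}
Let $W$ be the exterior of the sphere, and let $M=S^3_n(K)$. By \cite[Proposition~3.3 and Corollary~3.4]{FMN}, the universal cover of $W$ is a homology cobordism between homology spheres. So $\Delta_K$ is a unit, and the complexes $C_*(W,L;R)$ and $C_*(W,M;R)$ are acyclic. The determinants of their torsions are units $v$ and $v'$ of $R$, defined up to $\pm t^j$. Poincar\'e duality is simple \cite[Essay~III]{KS} and $W$ has even dimension, so $v'=\pm t^j\bar v^{-1}$.

For $\xi\neq1$, the Reidemeister torsion of the knot exterior is $\Delta_K(\xi)/(\xi-1)$, and that of the surgery solid torus is $1/(\xi-1)$, up to roots of unity. So the torsions of $M$ and $L$ have absolute values $|\Delta_K(\xi)|\,|\xi-1|^{-2}$ and $|\xi-1|^{-2}$. Computing the torsion of $W$ from each end gives
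\[
|\Delta_K(\xi)|=|v(\xi)/v'(\xi)|=|v(\xi)|^2.
\]
This also holds for $\xi=1$. By Proposition~\ref{prop:bound} and~\eqref{eq:sign}, $\Delta_K(\xi)>0$. Hence $\Delta_K$ and $v\bar v$ agree at every $\xi$, and so are equal in $R$.
\end{proof}

\section{Setting up the surgery problem}

A \emph{plug} in a $4$-manifold is a locally flat copy of $(S^2\times S^2)\smallsetminus\mathring D^4$ in its interior. It \emph{carries} the submodule of $\pi_2$ generated by its two factor spheres. Replacing a plug by a ball lowers $\chi$ by $2$, and preserves $\pi_1$ and the Kirby-Siebenmann invariant $\ks$. The complement of a locally finite family of disjoint plugs has the same fundamental group as the ambient manifold. Its $\pi_2$ is the orthogonal complement of the submodule that the plugs carry.

\begin{theorem}[Freedman-Quinn]\label{thm:FQ}
Let $T$ be a connected spin $4$-manifold, not necessarily compact, whose fundamental group $\pi$ is good. Every hyperbolic basis of a submodule $H(\Z[\pi]^r)\subset\pi_2(T)$ is represented by the factor spheres of $r$ disjoint plugs.
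\end{theorem}

This is a standard form of the sphere embedding theorem; see \cite[Chapters~5 and~10]{FQ} and~\cite{PRT}. That theorem embeds one half of the basis, with geometric duals representing the other half. The intersections among the duals cancel algebraically, so tubing them into the embedded spheres removes them without changing homotopy classes. Finite groups and $C\times\Z$ are good.

\begin{lemma}\label{lem:W}
Suppose that $\Arf(J)=\Arf(K)$ and that $\Delta_J\Delta_K$ is a unit of $R$. There is a smooth spin cobordism $W$ from $S^3_n(J)$ to $S^3_n(K)$, with $\chi(W)=2r$ for some $r$, such that:
\begin{enumerate}[(a)]
\item $\pi_1(W)=C$, and both meridians represent $t$;
\item $\pi_2(W)$ contains an even form $\Theta$ on $R^{2r}$, with determinant $(-1)^r\Delta_J\Delta_K$ and with signature $\pm(\sigma_K(\xi)-\sigma_J(\xi))$ at each $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
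Write $E_K$ for the knot exterior, so that
\[
E_K\cup(T^2\times I)\cup-E_J\cong S^3_0(K\#{-J}).
\]
The class of this manifold in $\Omega_3^{\mathrm{Spin}}(S^1)\cong\Z/2$ is $\Arf(K\#{-J})=0$. So it bounds a smooth spin manifold $W_0$ with $\pi_1(W_0)=\Z$, generated by the meridian. One of the two spin structures on $W_0$ extends over a $0$-framed $2$-handle attached along the meridian, and the resulting manifold has boundary $S^3$. By Rochlin's theorem, $16$ divides $\sigma(W_0)$. After sums with copies of $\pm K3$, we may assume that $\sigma(W_0)=0$. Put $2r=b_2(W_0)=\chi(W_0)$.

The module $\pi_2(W_0)$ is free of rank $2r$ over $\Z[t^{\pm1}]$, and its intersection matrix $A(t)$ presents the Blanchfield form of $K\#{-J}$, up to sign \cite[Section~3]{CP}. Hence $\det A(t)=(-1)^r\Delta_J\Delta_K$, and $A(\xi)$ has the stated signature \cite[Lemma~3.2]{BF}.

To obtain $W$, glue $S^1\times D^2\times I$ to $T^2\times I$ so as to perform $n$-surgery. One of the spin structures on $W_0$ extends. The image of a basis of $\pi_2(W_0)$ has intersection matrix $A(t)$ over $R$. This matrix is invertible, so the image spans the required form $\Theta$.
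\end{proof}

Summing with $S^2\times S^2$ increases $r$ by one and adds $H(R)$ to $\Theta$.

\begin{lemma}\label{lem:boyer}
Let $V$ be a compact connected cobordism from $S^3_n(J)$ to $S^3_n(K)$ with $\chi(V)=0$ and $\ks(V)=0$. Suppose that the meridian of $J$ normally generates $\pi_1(V)$, and that the two meridians give the same generator of $H_1(V)\cong\Z/n$. Then $X_n(J)\cup V$ is homeomorphic to $X_n(K)$.
\end{lemma}

\begin{proof}
Relative to either end, $V$ has $H_0=H_1=0$. By duality, the relative $H_3$ vanishes and the relative $H_2$ is free. Its rank is $\chi(V)=0$. So $V$ is a homology cobordism.

Thus $X=X_n(J)\cup V$ is simply connected, with intersection form $(n)$ and $\ks(X)=0$. Extend the cocore of $X_n(J)$ by a homology in $V$ between the meridians. This gives a generator of $H_2(X,\partial X)$ whose boundary is the meridian of $K$. So there is an isometry $H_2(X)\to H_2(X_n(K))$ that is compatible with the identity of $H_1(S^3_n(K))$. For simply connected $4$-manifolds with the same rational homology sphere boundary and the same $\ks$, such an isometry implies that the identity of the boundary extends to a homeomorphism. This is Boyer's theorem~\cite{Boy}; see also \cite[Theorem~7.1]{FMN}.
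\end{proof}

\section{The surgery obstruction}\label{sec:L}

\subsection{When the determinant is a norm}

\begin{lemma}\label{lem:Ls}
Let $\Theta$ be an even form on $R^{2r}$ with signature zero at every $\xi$ and with determinant $\pm v\bar v$ for a unit $v$. Then $\Theta\oplus H(R^j)\cong H(R^{r+j})$ for some $j$.
\end{lemma}

\begin{proof}
Divide one basis vector by $v$, so that the determinant becomes $\pm1$. Since $SK_1(R)=0$, the form now represents an element of $L^s_4(R)$. That group is detected by the signatures at the $n$th roots of unity \cite{Wal,HT}; see \cite[Theorem~5.4]{FMN} for a statement.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Suppose that $\Arf(J)=\Arf(K)$, that $\sigma_J(\xi)=\sigma_K(\xi)$ for every $\xi$, and that $\Delta_J\Delta_K=v\bar v$ for a unit $v$ of $R$. Then $X_n(K)\cong X_n(J)\cup V$ for a homology cobordism $V$ with $\pi_1(V)=C$.
\end{proposition}

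\begin{proof}
Take $W$ from Lemma~\ref{lem:W}. By Lemma~\ref{lem:Ls}, we may assume that $\Theta\cong H(R^r)$. Theorem~\ref{thm:FQ} gives $r$ disjoint plugs. Replace them by balls and apply Lemma~\ref{lem:boyer}.
\end{proof}

\subsection{The obstruction as a projective module}

\begin{lemma}\label{lem:P}
Suppose that $\Delta_K$ is a unit of $R$ and that $\Delta_K(\xi)>0$ for every $\xi$. Then there is a projective $R$-module $P$ of rank one such that $H(P)$ is free, with determinant $-\Delta_K^{-1}$ in some basis.
\end{lemma}

\begin{proof}
Call an element of $\Q[C]$ or $\Q_p[C]$ \emph{normalised} if it takes the value $1$ at $t=1$, and also at $t=-1$ when $n$ is even. The element $\Delta_K$ is normalised. We claim that for each prime $p$ there is a normalised unit $w_p\in R_p$ with $\Delta_K=w_p\bar w_p$.

The ring $R_p$ is a product of complete local rings. On a pair of factors exchanged by the involution, every symmetric unit is a norm. The same holds, by Hensel's lemma, on a factor where the involution acts nontrivially on the residue field. On the remaining factors, $t\equiv\pm1$ and $\Delta_K\equiv1$ modulo the maximal ideal. If $p$ is odd, take the square root of $\Delta_K$ that is congruent to $1$. If $p=2$ and $n$ is odd, the factor is $\Z_2$ and $\Delta_K=1$ there.

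If $p=2$ and $n$ is even, write $\Delta_K=1+(2-t-t^{-1})h$ with $h$ a symmetric Laurent polynomial. Then $h(-1)=0$, so $h$ lies in the maximal ideal. There is a unique $y$ in the maximal ideal with $y+y^2=h$. It is symmetric, and $y(-1)=0$. Take $w_2=1+(1-t)y$ on this factor. This proves the claim.

By the Hasse norm theorem in each cyclotomic factor, $\Delta_K=f\bar f$ for a normalised $f\in\Q[C]^\times$. For almost all $p$ we may take $w_p=f$. The element $f/w_p$ is normalised and has norm one. By Hilbert's Theorem~90, it equals $\bar a_p/a_p$ for some $a_p\in\Q_p[C]^\times$, with $a_p=1$ for almost all $p$. Let $P\subset\Q[C]$ be the lattice with completions $a_pR_p$. Then $\bar P=fP$. The lattice $H(P)=P\oplus\bar P^{-1}\subset H(\Q[C])$ has second exterior power $f^{-1}R$. So it is free, and it has a basis in which its determinant is $-(f\bar f)^{-1}$.
\end{proof}

\begin{remark}
If $\Pic(R)$ has odd order, then $P\cong\bar P$ implies that $P=cQ\bar Q$ for an invertible ideal $Q$ and some $c\in\Q[C]^\times$. Then $f=v\bar c/c$ for a unit $v$ of $R$, and $\Delta_K=v\bar v$. For these $n$, Theorem~\ref{thm:abelian} shows that \cite[Theorem~1.1]{FMN} holds as stated.
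\end{remark}

Call an ideal $\p=(\ell,t-a)$ of $R$ \emph{special} if $\ell$ is a prime not dividing $n$, and $a$ is an integer with $a^n\equiv1$ and $a\not\equiv1\pmod\ell$. Such an ideal is invertible, and $\ell$ is odd.

\begin{lemma}\label{lem:special}
Every element of $\Pic(R)$ is represented by a product of special ideals.
\end{lemma}

\begin{proof}
The finite group $\Pic(R)$ is generated by the maximal ideals prime to $n$. These correspond to the primes of the rings $\Z[\zeta_d]$, for $d\mid n$, that are prime to $n$. For $d=1$, the ideal $(\ell,t-1)$ is principal, generated by $1+t+\dots+t^{\ell-1}$. Let $d>1$. Since $R$ contains $n\prod_{d\mid n}\Z[\zeta_d]$, primes of $\Z[\zeta_d]$ in the same ray class modulo $n$ give the same element of $\Pic(R)$. Every ray class contains a prime of degree one. Modulo such a prime, $t$ is congruent to an integer of multiplicative order $d$, so the corresponding ideal is special.
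\end{proof}

\section{Enlarging the fundamental group}\label{sec:enlarge}

\subsection{Removing one prime}

Let $\p=(\ell,t-a)$ be special. After adding a multiple of $\ell$ to $a$, we may assume that $a>1$ and that $\ell^2$ does not divide $a^n-1$. Start with $(S^1\times D^3)\#(S^1\times S^3)$, whose fundamental group is free on $t$ and $x$. Do surgery on circles representing $x^\ell$ and $txt^{-1}x^{-a}$, with framings such that the result $N_\p$ is spin. Then $\chi(N_\p)=2$, and $H_1(N_\p)\cong\Z$ is generated by $t$. So both spin structures on $\partial N_\p=S^1\times S^2$ extend.

To \emph{insert $N_\p$} in a $4$-manifold with fundamental group $C$ is to replace a tubular neighbourhood of a loop representing $t$ by $N_\p$. This raises $\chi$ by $2$, and preserves $\ks$ and the property of being spin. The new fundamental group is the finite group
\[
G=\langle t,x\mid t^n,\ x^\ell,\ txt^{-1}=x^a\rangle=\Z/\ell\rtimes C.
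\]

\begin{proposition}\label{prop:one}
Let $T$ be a connected spin $4$-manifold, not necessarily compact, with $\pi_1(T)=C$. Suppose that $\pi_2(T)$ contains $H(\p)$. Then the manifold $T'$ obtained by inserting $N_\p$ contains two disjoint plugs.
\end{proposition}

\begin{proof}
Let $\Lambda=\Z[G]$. By Theorem~\ref{thm:FQ}, it suffices to find $H(\Lambda^2)$ in $\pi_2(T')$. Put
\[
\nu=1+x+\dots+x^{\ell-1},\qquad\alpha=t-(1+x+\dots+x^{a-1}),\qquad\Gamma=\Lambda/(\nu).
\]
Then $\Lambda[1/\ell]=R[1/\ell]\times\Gamma[1/\ell]$, and we write elements of $\Q[G]$ as pairs accordingly.

Let $d$ be the order of $a$ modulo $\ell$, and let $s=t^d$, which is central. Write $\Gamma\otimes\Q=B\times B'$, where $s=1$ in $B$ and $s-1$ is invertible in $B'$. The algebra $B$ acts on $\Q(\zeta_\ell)$, with $x$ acting by multiplication by $\zeta_\ell$ and $t$ by the Galois automorphism $\zeta_\ell\mapsto\zeta_\ell^a$. This identifies $B$ with the $d\times d$ matrices over the fixed field. The element $\alpha$ kills $\zeta_\ell-1$, so it is a zero divisor in $B$.

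\smallskip\noindent\emph{Step 1: a form in $\pi_2(T')$.}
The projective module $H(\p)$ lifts to $\pi_2$ of the exterior of the loop. So $\pi_2(T')$ contains the nonsingular form $\Lambda\otimes_RH(\p)=H(\Lambda\p)$. The belt spheres $b_1,b_2$ of the two surgeries are orthogonal to it, and span a totally isotropic submodule.

The Fox derivative $\partial/\partial x$ embeds $H_1(T\#(S^1\times S^3);\Lambda)$ in $\Lambda$, and sends the two surgery circles to $\nu$ and $\alpha$. Put
\[
\Omega=\{(j_1,j_2)\in\Lambda^2\mid j_1\nu+j_2\alpha=0\}.
\]
For $(j_1,j_2)\in\Omega$, the corresponding combination of the circles bounds a $2$-chain. Capping it off with the surgery discs gives a class $z\in H_2(T';\Lambda)=\pi_2(T')$ with $\lambda(z,b_i)=j_i$. We may take $z$ orthogonal to $H(\Lambda\p)$.

Let $E_1$ be the module spanned by $b_1$, $b_2$ and such classes for a finite generating set of $\Omega$, modulo its radical. This is a nondegenerate even $\Lambda$-lattice. It suffices to find $H(\Lambda^2)$ in $E_1\oplus H(\Lambda\p)$.

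\smallskip\noindent\emph{Step 2: a nearby lattice that contains $H(\Lambda^2)$.}
Let $\mathfrak k=\Lambda\nu+\Lambda\alpha$. By induction on $j$,
\[
t^j\equiv1+x+\dots+x^{a^j-1}\pmod{\Lambda\alpha}.
\]
Taking $j=n$ shows that $\frac{a^n-1}{\ell}\nu\in\Lambda\alpha$. Hence $\mathfrak k_\ell=\Lambda_\ell\alpha$. Also $\mathfrak k[1/\ell]=\Lambda[1/\ell](1,\alpha)$. Define a lattice $Q\subset\Q[G]$ by
\[
Q[1/\ell]=\Lambda[1/\ell],\qquad Q_\ell=\Lambda_\ell\,(t-a,1).
\]
It is locally free, and so projective. The first component of $\alpha$ is $t-a$, so right multiplication by $(1,\alpha)$ maps $Q$ onto $\mathfrak k$. Let $\Omega_0$ be the kernel. The $B$-component of $\Omega_0\otimes\Q$ is nonzero. By Schanuel's lemma,
\[
\Omega\oplus Q\cong\Lambda^2\oplus\Omega_0.
\]

Put $E=E_1\oplus H(Q)$. It maps onto $\Omega\oplus Q$, by pairing with $b_1,b_2$ and by projecting to $Q$. Every homomorphism $\Omega\to\Lambda$ extends to $\Lambda^2$, since $G$ is finite and $\Lambda^2/\Omega$ is torsion-free. So every homomorphism $\Omega\oplus Q\to\Lambda$, regarded as a functional on $E$, is given by pairing with an element of the totally isotropic submodule $\langle b_1,b_2\rangle\oplus Q^*$.

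The summand $\Lambda^2$ therefore gives two vectors in this submodule that have duals in $E$. Since $E$ is even, the duals can be adjusted to give a hyperbolic basis. Thus
\[
E=H(\Lambda^2)\oplus E_0.
\]
The same argument over $\Q$ embeds $H((\Omega\oplus Q)\otimes\Q)$ in $E\otimes\Q$. By Witt cancellation, the $B$-component of $E_0\otimes\Q$ has a nonzero hyperbolic summand.

\smallskip\noindent\emph{Step 3: comparing the lattices.}
For an isometry $f$ of $E\otimes\Q_\ell$, let $E^f$ be the lattice in $E\otimes\Q$ that equals $fE_\ell$ at $\ell$ and agrees with $E$ at all other primes. We claim that $E_1\oplus H(\Lambda\p)\cong E^f$ for some $f$ that is the identity on the $\Q[C]$-component and has reduced norm $1$ on the $B'$-component.

We have $(\Lambda\p)[1/\ell]=\Lambda[1/\ell]$ and $(\Lambda\p)_\ell=\Lambda_\ell(t-a)$. Regard $H(Q)$ and $H(\Lambda\p)$ as lattices in $H(\Q[G])$, with form $\lambda((p,q),(p',q'))=p\bar q'+q\bar p'$.

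The irreducible complex representations of $\Gamma$ are induced from characters of $\langle x,s\rangle$ that are nontrivial on $x$. They have dimension $d$, and $t$ acts with characteristic polynomial $X^d-s$. So $a-t$ and $-t$ have reduced norms $a^d-s$ and $-s$.

Since $\ell\nmid n$, the ring $\Z_\ell[s]$ is the product of $\Z_\ell$, where $s=1$, and a factor in which $1-s$ is a unit. By Hensel's lemma, there is a $u\in1+\ell\,\Z_\ell[s]$ with $u^d(a^d-s)=1-s$ in the second factor. As $(0,\ell)=\ell-\nu$ lies in $\Lambda$, the pair $(1,u)$ is a central unit of $\Lambda_\ell$. Put $y=(1,u(t-a))$. Then $Q_\ell\,y=(\Lambda\p)_\ell$. So the isometry
\[
h(p,q)=(py,\ q\bar y^{-1})
\]
carries $H(Q)_\ell$ to $H(\Lambda\p)_\ell$. On $B'$, its reduced norm is $(1-s)/(1-s^{-1})=-s$.

In $\Gamma$, the element $c=-(x+\dots+x^{(\ell-1)/2})$ satisfies $c+\bar c=1$. So $(1,\bar c)$ and $(1,-c)$ form an orthogonal basis of $H(\Gamma)$, with squares $1$ and $-1$. Let $\gamma$ be the isometry that multiplies the first vector by $-t$ and fixes the second. Extend it by the identity on the $\Q[C]$-component. Then $\gamma$ preserves $H(\Lambda[1/\ell])$, and has reduced norm $-s$ on $B'$. The lattice $\gamma^{-1}H(\Lambda\p)$ agrees with $H(Q)$ away from $\ell$, and equals $\gamma^{-1}hH(Q)_\ell$ at $\ell$. So $f=\mathrm{Id}_{E_1}\oplus\gamma^{-1}h$ proves the claim.

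\smallskip\noindent\emph{Step 4: strong approximation.}
An irreducible complex representation of $\Gamma$ is self-dual only if $d$ is even and $s=\pm1$ on it. If $d$ is even and $s=-1$, it is induced from a representation $\langle x,t^{d/2}\rangle\to\SL_2(\C)$, and so is symplectic. Thus the isometry group of $E\otimes\Q$ is of unitary or symplectic type on each simple factor of $B'$. On $B$ it is of unitary or orthogonal type.

Let $\mathbf G$ be the product of the corresponding special unitary, symplectic and spin groups over the simple factors of $B\times B'$. It is simply connected. Each factor is isotropic, because $E$ contains $H(\Lambda^2)$. By the strong approximation theorem \cite[Theorem~7.12]{PlR}, $\mathbf G(\Q)$ is dense in the finite adelic points of $\mathbf G$.

Consider the $B$-component at $\ell$. In the unitary case, an isometry comes from $\mathbf G(\Q_\ell)$ if its determinant is trivial. In the orthogonal case, this holds if its determinant and spinor norm are trivial. All possible values of these invariants are realised on a hyperbolic plane. By Step~2, there is thus an isometry $f_0$, supported on the $B$-component of $E_0\otimes\Q_\ell$, with the same invariants as $f$. By Step~3, $ff_0^{-1}$ then comes from $\mathbf G(\Q_\ell)$.

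So the open set of finite adelic points that carry $E^{f_0}$ to $E^f$ is nonempty, and contains a rational point. Therefore
\[
E_1\oplus H(\Lambda\p)\cong E^f\cong E^{f_0}=H(\Lambda^2)\oplus E_0^{f_0}.\qedhere
\]
\end{proof}

\subsection{Separating the primes}

After several insertions the fundamental group in general contains a nonabelian free group, so we cannot apply Theorem~\ref{thm:FQ} to it. We therefore find all the plugs before combining the insertions.

\begin{proposition}\label{prop:sphere}
Suppose that $\Delta_K$ is a unit of $R$, that $\Arf(K)=0$, and that $\sigma_K(\xi)=0$ for every $\xi$. Then $X_n(K)\cong X_n(U)\cup V$ for a homology cobordism $V$ with $\pi_1(V)\cong(\Z/\ell_1*\dots*\Z/\ell_k)\rtimes C$.
\end{proposition}

\begin{proof}
Take $W$ and $\Theta$ from Lemma~\ref{lem:W}, with $J=U$. By~\eqref{eq:sign}, we can take $P$ from Lemma~\ref{lem:P}. Put $H_0=H(P)$. By Lemma~\ref{lem:Ls}, after increasing $r$ we have
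\begin{equation}\label{eq:end}
\Theta\oplus H_0\cong H(R^{r+1}).
\end{equation}
By Lemma~\ref{lem:special}, there are special ideals $\p_j=(\ell_j,t-a_j)$, for $1\leq j\leq k$, whose product is inverse to $P$ in $\Pic(R)$. Put $H_j=H(\p_j)$ and $m=k+1$. Then $H_0\oplus\dots\oplus H_k\cong H(R^m)$.

\smallskip\noindent\emph{Periodic families of plugs.}
Let $Y$ be the infinite cyclic cover of $(L\times S^1)\#\,m(S^2\times S^2)$, with deck transformation $z$. It is $L\times\R$ with $m$ summands added near each integer level, and
\[
\pi_2(Y)=\bigoplus_{i\in\Z}z^i(H_0\oplus\dots\oplus H_k).
\]
For $0\leq j\leq k$, put
\[
F_j=H_0\oplus z(H_1\oplus\dots\oplus H_j)\oplus H_{j+1}\oplus\dots\oplus H_k\cong H(R^m).
\]
The translates of $F_j$ are mutually orthogonal. So a hyperbolic basis of $F_j$ over $R$ is a hyperbolic basis of $\pi_2(Y/z)$ over $\Z[C\times\Z]$. Apply Theorem~\ref{thm:FQ} in $Y/z$ and lift to $Y$. We obtain a set $\mathcal B_j$ of $m$ plugs carrying $F_j$, such that the plugs in all the translates $z^i\mathcal B_j$ are disjoint. For $\mathcal B_0$ we take the standard summands at level $0$. Choose an integer $N\geq1$ such that every $\mathcal B_j$ lies strictly between the levels $-N$ and $N$.

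\smallskip\noindent\emph{Passing from one family to the next.}
Let $1\leq j\leq k$. The plugs of $z^i\mathcal B_{j-1}$ for $i<-N$ and of $z^i\mathcal B_j$ for $i\geq N$ are disjoint. The second homotopy group of their complement consists of $2N+1$ translates of $H_j$ and $2N$ translates of each of the other summands. So it is $H(R^{2Nm})\oplus H_j$.

By Theorem~\ref{thm:FQ}, this complement contains $2Nm$ further plugs carrying the first summand. Their complement in turn satisfies the hypotheses of Proposition~\ref{prop:one}. So we can insert $N_{\p_j}$ there and find two more plugs. Call this insertion, together with these $2Nm+2$ plugs, the \emph{$j$th transition}. It is supported in a compact subset of $Y$.

\smallskip\noindent\emph{Ending the last family.}
Let $Y^+$ be the union along $L$ of $W$ and the part of $Y$ below level $-\frac12$. Consider the complement in $Y^+$ of the $z^i\mathcal B_k$ for $i<-N$. Its second homotopy group contains the orthogonal sum of $\Theta$, of $N$ translates of $H_0$, and of $N-1$ translates of each other $H_j$. By~\eqref{eq:end} and Theorem~\ref{thm:FQ}, it contains a set $\mathcal E$ of
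\[
(N-1)m+r+1=Nm+r-k
\]
disjoint plugs.

\smallskip\noindent\emph{Assembly.}
Choose integers $-S<i_1<\dots<i_k<i_{k+1}=0$ with large gaps. Let $W_S$ be the part of $Y^+$ above level $-S-\frac12$. It is $W\#\,Sm(S^2\times S^2)$, so $\chi(W_S)=2r+2Sm$. In it we take:
\begin{itemize}
\item the plugs of $z^i\mathcal B_0$ for $-S\leq i<i_1-N$;
\item the translate by $z^{i_j}$ of the $j$th transition, for $1\leq j\leq k$;
\item the plugs of $z^i\mathcal B_j$ for $i_j+N\leq i<i_{j+1}-N$ and $1\leq j\leq k$;
\item the plugs of $\mathcal E$.
\end{itemize}
Each transition, and $\mathcal E$, misses the adjacent periodic families by construction. All other pairs of pieces are disjoint once the gaps are large enough.

After the $k$ insertions, the Euler characteristic is $2(r+Sm+k)$. The number of plugs is
\[
(S-2Nk-N)m+k(2Nm+2)+(Nm+r-k)=r+Sm+k.
\]
Replace them all by balls. The result is a cobordism $V$ from $L$ to $S^3_n(K)$ with $\chi(V)=0$, $\ks(V)=0$ and
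\[
\pi_1(V)=\langle t,x_1,\dots,x_k\mid t^n,\ x_j^{\ell_j},\ tx_jt^{-1}=x_j^{a_j}\rangle.
\]
Since $a_j\not\equiv1\pmod{\ell_j}$, this group is normally generated by $t$ and has abelianisation $C$. Now apply Lemma~\ref{lem:boyer}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:abelian}}\label{sec:proof}

For positive genus we need a model knot.

\begin{lemma}\label{lem:model}
Let $g\geq1$. Suppose that $\Delta_K$ is a unit of $R$ and that $|\sigma_K(\xi)|\leq2g$ for every $\xi$. Then there is a knot $J$ such that:
\begin{enumerate}[(a)]
\item $\Delta_J=\Delta_K$ in $R$, $\Arf(J)=\Arf(K)$, and $\sigma_J(\xi)=\sigma_K(\xi)$ for every $\xi$;
\item $J$ bounds a surface of genus $g$ in $D^4$ whose complement has fundamental group $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_0=\diag(\Delta_K,-1,1,-1,\dots,1,-1)$, of size $2g$. We first find a diagonal hermitian matrix $A_1$ over $\Q[C]=\prod_{d\mid n}\Q(\zeta_d)$ with three properties. It has the same determinant as $A_0$, it has signature $\sigma_K(\xi)$ at every $\xi$, and it is congruent to $A_0$ over every $\Q_p[C]$.

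For $d=1$, take $A_0$. For $d=2$ we have $\Delta_K(-1)=1$, so the symmetrised Seifert form is even and unimodular, and $8$ divides $\sigma_K(-1)$. Take entries $\pm1$ giving this signature, and use that $I_4$ and $-I_4$ are congruent over every $\Q_p$. For $d>2$, choose $2g-1$ entries in the real subfield with the required signs at its real places, and let the determinant dictate the last. By~\eqref{eq:sign}, the last entry also has the required signs. At a finite place, these hermitian forms are classified by rank and determinant.

Choose matrices $\phi_p$ with $\phi_pA_1\phi_p^*=A_0$. Their determinants have norm one. After composing with a diagonal isometry of $A_0$, we may assume that $\det\phi_p=1$. Let $\mathcal S$ be a finite set of primes, containing $2$, outside which $A_1$ has entries in $R_p$. By strong approximation, there is a $\phi\in\SL_{2g}(\Q[C])$ that lies in $\SL_{2g}(R_p)\phi_p$ for $p\in\mathcal S$ and in $\SL_{2g}(R_p)$ otherwise.

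The matrix $A=\phi A_1\phi^*$ has entries in $R$. It has the same determinant and signatures as $A_1$, and it is congruent to $A_0$ over $R_2$. In particular, $A(1)$ is odd and unimodular with signature zero. After an integral change of basis, $A(1)$ is diagonal. If $n$ is even, the congruence over $R_2$ shows that $t^{n/2}$ has even coefficient in each diagonal entry of $A$. So $A$ lifts to a hermitian matrix $\widetilde A(t)$ over $\Z[t^{\pm1}]$.

Any such lift is unimodular at $t=1$, and so presents the Blanchfield form of a knot $J$~\cite{Lev}. Then $\Delta_J=(-1)^g\det\widetilde A$. After mirroring $J$ if necessary, $\sigma_J(\xi)$ is the signature of $A(\xi)$ for all $\xi$, by \cite[Lemma~3.2]{BF}. Feller and Lewark \cite[Theorem~1.1]{FL} show that (b) holds whenever the Blanchfield form is presented by a hermitian matrix of size $2g$ with signature zero at $t=1$.

It remains to match the Arf invariants. If $n$ is even, both vanish. If $n$ is odd, we may change the lift by adding $t^n+t^{-n}-2$ to its first diagonal entry. The complementary minor is odd at $t=-1$, because $A(1)$ is diagonal. So this changes $\Delta_J(-1)$ by $4$ modulo $8$, and hence changes $\Arf(J)$.
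\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (i) is necessary by~\cite{Rob}; see \cite[Proposition~6.5]{FMN} for the locally flat case. Condition (ii) is necessary by Proposition~\ref{prop:bound}, since $\Delta_K(\xi)\neq0$ for every $\xi$.

Conversely, suppose that (i) and (ii) hold. If $g=0$, apply Proposition~\ref{prop:sphere}. The zero section of the disc bundle $X_n(U)$ is a generating sphere in $X_n(K)$, and its exterior is $V$.

If $g>0$, take $J$ from Lemma~\ref{lem:model}. Then $\Delta_J\Delta_K=\Delta_K\bar\Delta_K$ in $R$. So Proposition~\ref{prop:cyclic} gives $X_n(K)\cong X_n(J)\cup V$ with $\pi_1(V)=C$. Cap off the surface of Lemma~\ref{lem:model}(b) with the core of the $2$-handle. The result is a generating surface of genus $g$ whose complement in $X_n(J)$ has fundamental group $C$, generated by the meridian of $J$. By the Seifert-van Kampen theorem, its complement in $X_n(K)$ also has fundamental group $C$.
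\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
If $K$ is $\Z/n$-shake slice, then (i) holds by Proposition~\ref{prop:norm}. In particular $H_1(\Sigma_n(K))=0$, so (ii) and (iii) follow from Theorem~\ref{thm:main}. For the converse, apply Proposition~\ref{prop:cyclic} with $J=U$ and take the zero section of $X_n(U)$.
\end{proof}

\begin{thebibliography}{FMN+21}
\small

\bibitem[BJ17]{BJ} D.~Borisov and D.~Joyce, \emph{Virtual fundamental classes for moduli spaces of sheaves on Calabi-Yau four-folds}, Geom. Topol. 21 (2017).

\bibitem[BF15]{BF} M.~Borodzik and S.~Friedl, \emph{The unknotting number and classical invariants, I}, Algebr. Geom. Topol. 15 (2015).

\bibitem[Boy86]{Boy} S.~Boyer, \emph{Simply-connected 4-manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986).

\bibitem[CG78]{CG} A.~Casson and C.~Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. 32, Part 2 (1978).

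\bibitem[COP25]{COP} A.~Conway, P.~Orson and M.~Pencovitch, \emph{Simply slicing knots}, arXiv:2507.00431.

\bibitem[CP23]{CP} A.~Conway and M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. 27 (2023).

\bibitem[FL19]{FL} P.~Feller and L.~Lewark, \emph{Balanced algebraic unknotting, linking forms, and surfaces in three- and four-space}, arXiv:1905.08305.

\bibitem[FMN+21]{FMN} P.~Feller, A.~N. Miller, M.~Nagel, P.~Orson, M.~Powell and A.~Ray, \emph{Embedding spheres in knot traces}, Compos. Math. 157 (2021); arXiv:2004.04204.

\bibitem[FS87]{FS} R.~Fintushel and R.~Stern, \emph{Rational homology cobordisms of spherical space forms}, Topology 26 (1987).

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[FNOP19]{FNOP} S.~Friedl, M.~Nagel, P.~Orson and M.~Powell, \emph{A survey of the foundations of four-manifold theory in the topological category}, arXiv:1910.07372.

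\bibitem[HK93]{HK} I.~Hambleton and M.~Kreck, \emph{Cancellation of hyperbolic forms and topological four-manifolds}, J. Reine Angew. Math. 443 (1993).

\bibitem[HT00]{HT} I.~Hambleton and L.~Taylor, \emph{A guide to the calculation of the surgery obstruction groups for finite groups}, Surveys on surgery theory, Vol.~1, Princeton University Press, 2000.

\bibitem[KS77]{KS} R.~Kirby and L.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton University Press, 1977.

\bibitem[Kon79]{Kon} H.~Kondo, \emph{Knots of unknotting number 1 and their Alexander polynomials}, Osaka J. Math. 16 (1979).

\bibitem[LW90]{LW90} R.~Lee and D.~Wilczy\'nski, \emph{Locally flat 2-spheres in simply connected 4-manifolds}, Comment. Math. Helv. 65 (1990).

\bibitem[LW97]{LW97} R.~Lee and D.~Wilczy\'nski, \emph{Representing homology classes by locally flat surfaces of minimum genus}, Amer. J. Math. 119 (1997).

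\bibitem[Lev77]{Lev} J.~Levine, \emph{Knot modules. I}, Trans. Amer. Math. Soc. 229 (1977).

\bibitem[Mat88]{Mat} G.~Mati\'c, \emph{$SO(3)$-connections and rational homology cobordisms}, J. Differential Geom. 28 (1988).

\bibitem[OT23]{OT} J.~Oh and R.~Thomas, \emph{Counting sheaves on Calabi-Yau 4-folds, I}, Duke Math. J. 172 (2023).

\bibitem[PR80]{PR} E.~Pedersen and A.~Ranicki, \emph{Projective surgery theory}, Topology 19 (1980).

\bibitem[Pen26]{Pen} M.~Pencovitch, \emph{Simple slice surfaces}, arXiv:2609.22924.

\bibitem[PR94]{PlR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PRT20]{PRT} M.~Powell, A.~Ray and P.~Teichner, \emph{The 4-dimensional disc embedding theorem and dual spheres}, arXiv:2006.05209.

\bibitem[Rob65]{Rob} R.~Robertello, \emph{An invariant of knot cobordism}, Comm. Pure Appl. Math. 18 (1965).

\bibitem[Rub88]{Rub} D.~Ruberman, \emph{Rational homology cobordisms of rational space forms}, Topology 27 (1988).

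\bibitem[She26]{She} W.~Shen, \emph{Topological shaking numbers and cabling}, arXiv:2610.06429.

\bibitem[Tri69]{Tri} A.~Tristram, \emph{Some cobordism invariants for links}, Proc. Cambridge Philos. Soc. 66 (1969).

\bibitem[Wal99]{Wal} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second edition, American Mathematical Society, 1999.

\end{thebibliography}

\end{document}
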